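\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal O}
\newcommand{\Zp}{{\mathbf Z}_{p}}
\newcommand{\Qp}{{\mathbf Q}_{p}}
\newcommand{\Fp}{{\mathbf F}_p}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ida}{{\mathfrak a}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eqdef}{:=}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title[A Normalization Principle]{A Normalization Principle for Polynomial Maps over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be the integers of a local field $K$ whose characteristic is $0$ or
greater than $d$. We show that a polynomial map $\OO^n \rightarrow K^r$ of
degree at most $d$ has a set of at most $N$ variables which can produce every
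value of the map, however the other variables are assigned. The number $N$
depends neither on $n$ nor on the coefficients, and for $K = \Qp$ it does not
depend on $p$. The result remains true for series of bounded degree in the
Tate algebra in countably many variables.
\end{abstract}

\maketitle

\section{Introduction}

A few polynomials of low degree often behave in a way that does not depend on
how many variables they have.

Linear equations show what one can hope for. Let $K$ be a nonarchimedean local
field with integer ring $\OO$, and let $F \colon \OO^n \rightarrow K^r$ be
linear. Among the nonzero minors of largest size in the matrix of $F$, choose
one of largest absolute value, and let $I$ be its set of columns. Write
$\OO^I$ for the set of vectors in $\OO^n$ supported on $I$. Cramer's rule gives
\begin{equation}\label{main}
F(a + \OO^I) = F(\OO^n) \quad \text{ for every } a \in \OO^n .
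\end{equation}
In words, if $F(x) = y$ has an integral solution, then the variables outside $I$
can be given arbitrary integral values and the system can still be solved in the
variables of $I$. One set $I$, of size at most $r$, serves for all $y$.

We will prove that (\ref{main}) holds for every \emph{polynomial} map $F$ of
degree at most $d$, with the size of $I$ bounded independently of $n$ and of the
coefficients, provided $K$ has characteristic $0$ or characteristic greater than
$d$ (Theorem \ref{norm}). There is no assumption of smoothness, rank, or good
reduction. A bound depending only on $d$ and $r$ works for all the fields $\Qp$
and all local fields of residue characteristic greater than $d$. Since
(\ref{main}) says that every nonempty fiber of $F$ projects onto the same
coordinate ball, it resembles Noether normalization, and we call it the
``normalization principle.'' Unlike Noether's theorem, it concerns integral
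points over a field which is not algebraically closed.

The starting point is the end of Conrad's paper \cite{conrad}. Using digit
expansions, Conrad realizes the continuous functions on $\OO$ as a quotient of
the Tate algebra $T_\infty(K)$ in countably many variables, and he proposes
developing rigid analysis on the corresponding infinite-dimensional ball. We
consider the question of what the image of its set of $K$-points under an
analytic map to $K^r$ can be. Conrad's construction shows that these images are
in general as complicated as graphs of arbitrary continuous functions. In bounded
degree, on the other hand, (\ref{main}) holds with $n = \infty$. So over a
$p$-adic field the images are semialgebraic, and they all lie in one family
depending only on $d$ and $r$. This frees Macintyre's theorem \cite{mac}, for
such maps, from its dependence on the number of variables.

The first general result on $p$-adic equations in many variables is Brauer's
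theorem \cite{brauer} that $r$ forms of degree at most $d$ in enough variables
have a common nontrivial zero. Bik, Draisma, and Snowden \cite{bds} show, for a
class of fields including the local fields, that the Zariski closure of the set
of zeros has bounded codimension. For our fields both statements follow from
(\ref{main}), although we use Brauer's theorem in its proof. The usual method
for obtaining bounds independent of $n$ is to express the given polynomials in
terms of boundedly many polynomials of high rank; see Schmidt \cite{schmidt},
Green and Tao \cite{gt}, and Ananyan and Hochster \cite{ah}. Over finite fields
there is also the restriction theorem of Blatter, Draisma, and Rupniewski
\cite{bdr}, and Kazhdan and Ziegler \cite[\S 8]{kz} treat $p$-adic polynomials
whose reductions have high rank. These results do not directly give
(\ref{main}). Rank over $K$ ignores the sizes of the coefficients, while
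reduction modulo a fixed power of a uniformizer $\pi$ ignores all but the largest
ones. A polynomial such as $\sum \pi^{i!}x_i^2$ acquires new structure at an
unbounded number of scales.

We deal with this by attaching to one form $f$ of top degree a threshold
$\rho$. Changes in $f$ smaller than $\rho$ can be made at will, using a fixed
bounded set of variables and without disturbing the other forms. Above the scale
$\rho$, we show that $f$ is a polynomial in the other forms and boundedly many
forms of lower degree. These two statements miss each other by a bounded number
of $\pi$-adic digits, which are handled by Ramsey's theorem. The argument uses
polarization, and we do not know whether (\ref{main}) holds when $K$ has
positive characteristic $p \leq d$. We also make no attempt to estimate $N$.

Our notation is as follows. The residue field of $K$ has size $q$, and the
absolute value is normalized by $|\pi| = 1/q$, so a nonzero ideal $\gamma\OO$ has
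index $1/|\gamma|$. For a polynomial $P$, we write $\|P\|$ for the largest
absolute value of a coefficient. By Gauss' lemma this norm is multiplicative. A
\emph{form} is a homogeneous polynomial of positive degree, possibly zero. If $A$
is an $n \times k$ matrix, then $F \circ A$ is the map $y \mapsto F(Ay)$.
The standard basis vectors are $\ee_i$. Until Section \ref{tatesec}, $n$ is finite.

\section{Background}

Fix $d \geq 1$ and set $D \eqdef d!$. We assume throughout that the
characteristic of $K$ is $0$ or greater than $d$, and we fix an integer
$$
\kappa \geq [K^\times : K^{\times D}] = \frac{D \cdot \#\mu_D(K)}{|D|},
$$
where $\mu_D(K)$ is the group of $D$th roots of unity in $K$. In particular
$1/|D| \leq \kappa$. We can take $\kappa = D^3$ for every $\Qp$ and for every $K$
of residue characteristic greater than $d$.

A quantity will be called \emph{bounded} if it has an upper bound depending only
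on $d$, $\kappa$, and the integers $r$ and $s$ (when present) of the statement
under discussion. Such a bound never depends on $n$, on any coefficients, or in
any other way on $K$. The letter $C$ denotes a bounded real number $\geq 1$,
not always the same one.

\begin{lemma}\label{waring}
The number $-1$ is a sum of $D^3$ $D$th powers of elements of $\OO$.

Set $t \eqdef 2^dD^3\kappa$. If $1 \leq e \leq d$ and $a_1,\dots,a_t \in K$
satisfy $|a_j| \geq \rho > 0$, then every $z \in K$ with $|z| \leq |D|\rho$ has
the form $\sum a_j\lambda_j^e$ with $\lambda_j \in \OO$.
\end{lemma}

\begin{proof}
Let $p$ be the residue characteristic. If $p \nmid D$, then $-1$ is a sum of $D$
$D$th powers in $\Fp$ by Chevalley's theorem, and hence in $\OO$ by Hensel's
lemma. If $p \mid D$, then $K \supset \Qp$. Let $j = 2\ord_p(D)+1$, so
$p^j \leq D^3$. By Hensel's lemma $1-p^j$ is a $D$th power, and we obtain $-1$ by
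adding $p^j-2$ ones to it.

For the second part, some $2^dD^3$ of the $a_j$ lie in one coset of
$K^{\times D}$. Let $a$ be one of least absolute value among these. Then
$a = a_j\mu_j^e$ with $\mu_j \in \OO$ for each of them, and $z/a = e!\,y$ with
$y \in \OO$. So it is enough to write $e!\,y$ as a sum of $2^dD^3$ $e$th powers
in $\OO$. The $(e-1)$st finite difference of $X^e$ is $e!X$ plus a constant.
Subtracting its values at $y$ and at $0$ writes $e!\,y$ as a sum of $2^e$ terms
$\pm w^e$ with $w \in \OO$. The signs are removed by the first part, since
$e \mid D$.
\end{proof}

\begin{lemma}[Brauer]\label{brauer}
There is a function $B(d,r,\phi)$ with the following property. Let $L$ be a field
over which every diagonal form of degree at most $d$ in more than $\phi$
variables has a nontrivial zero. Then any $r$ forms over $L$ of degree at most
$d$ in more than $B(d,r,\phi)$ variables have a common nontrivial zero in $L$.
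\end{lemma}

\begin{proof}
See Brauer \cite{brauer} or Leep and Schmidt \cite{ls}.
\end{proof}

We will need this for some fields other than $K$. Call a tuple $c$ in a field $L$
a \emph{Brauer tuple} if it consists of $\kappa$ nonzero elements which meet
every coset of $L^{\times D}$ in $L^\times$, followed by $D^3$ elements whose $D$th
powers add up to $-1$. By Lemma \ref{waring}, $K$ has a Brauer tuple. A field with
a Brauer tuple satisfies the hypothesis of Lemma \ref{brauer} with
$\phi = \kappa D^3$. Indeed, a diagonal form in more variables than this has
either a zero coefficient or $D^3+1$ coefficients in one coset. Note also that
$c$ remains a Brauer tuple in every subfield which contains $c$ and is
algebraically closed in $L$.

\begin{lemma}\label{interp}
If a polynomial $P$ over $K$ has degree at most $E$, where $E \geq 1$, then
$$
\|P\| \leq E^{E^2}\max_{x \in \OO^n}|P(x)|.
$$
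\end{lemma}

\begin{proof}
Each monomial involves at most $E$ variables. Setting the others equal to $0$, we
may assume $n \leq E$. Let $j$ be least with $q^j > E$, and choose $E+1$ elements
of $\OO$ which are distinct modulo $\pi^j$. Their mutual distances are at least
$q^{1-j} \geq 1/E$, so their Lagrange interpolation polynomials have norm at most
$E^E$. Now interpolate in each variable.
\end{proof}

The next lemma is a weak form of (\ref{main}), in which $a = 0$ and the set $I$
is allowed to depend on the value to be attained. Its proof imitates that of
Carath\'eodory's theorem on convex hulls.

\begin{lemma}\label{sparse}
Every value of a polynomial map $F \colon \OO^n \rightarrow K^r$ of degree at
most $d$ is taken at a point with a bounded number of nonzero coordinates.
\end{lemma}

\begin{proof}
Choose $x$ in the given fiber with support $S$ as small as possible. For
$v \in K^S$, the homogeneous parts of $F(x+v)-F(x)$ are at most $rd$ forms in
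$v$. If $\#S > B(d,rd,\kappa D^3)$ they have a common nontrivial zero $v$, so $F$
is constant on the line $x + Kv$. Choose $i$ with $|v_i|$ maximal. Then
$x - (x_i/v_i)v$ is an integral point of the same fiber with smaller support.
\end{proof}

Finally, for a polynomial $P$ in variables $Z = (Z_1,Z_2,\dots)$, the
\emph{hyperderivatives} $\DD_\alpha P$ are defined by
$$
P(Z+\eta) = \sum_\alpha (\DD_\alpha P)(Z)\,\eta^\alpha .
$$
The operator $\DD_\alpha$ is the composite of the one-variable operators
$\DD_{\alpha_i,Z_i}$ described in \cite[\S 4]{conrad}. We need these in place of
ordinary derivatives because they will be applied to a polynomial whose degree
may exceed the characteristic.

\section{Small Multilinear Forms}

Let $x_1,\dots,x_e$ be $e \leq d$ vectors of $n$ variables each. By a
\emph{multilinear form} we mean one which depends on a nonempty subset of these
vectors and is linear in each vector of the subset. It is \emph{full} if the
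subset contains all $e$ vectors, and \emph{partial} otherwise.

The following is an approximate Nullstellensatz. The idea of parametrizing the
zero set by Cramer's rule and then differentiating is used over fields by Cohen
and Moshkovitz \cite{cm}. Choosing the largest minor at each step keeps the
construction integral.

\begin{lemma}\label{multi}
Let $T$ be a full multilinear form and let $\HH$ be a list of at most $s$
multilinear forms. Suppose $|T| \leq \sigma$ at all common zeros of $\HH$ in
$(\OO^n)^e$, where $\sigma \geq 0$. Then
$$
T = R + U,
$$
where $R$ is a polynomial over $K$ in the members of $\HH$ and a bounded number
of partial forms, and $U$ is a full multilinear form with $\|U\| \leq C\sigma$.
\end{lemma}

No bound is asserted for the coefficients of $R$.

\begin{proof}
We construct vectors
\begin{equation}\label{proj}
y_l = \delta_l x_l + \sum_{i \in I_l}\beta_{l,i}\ee_i \qquad (1 \leq l \leq e)
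\end{equation}
on which every member of $\HH$ vanishes identically. Here $\#I_l \leq s$, the
scalars $\delta_l$ and $\beta_{l,i}$ are polynomials of bounded degree in
$x_1,\dots,x_l$ with coefficients in $\OO$, and $\|\delta_l\| = 1$.

Suppose $y_1,\dots,y_{l-1}$ have been found. Take the members of $\HH$ whose last
vector is $x_l$, and substitute the $y$'s for their earlier vectors. We get
linear forms in $x_l$, which are the rows of a matrix $M$ over
$K[x_1,\dots,x_{l-1}]$. Let $w$ be the rank of $M$ over the fraction field. If
$w = 0$, set $y_l = x_l$. Otherwise choose a $w \times w$ minor $\Delta$ of
largest norm, let $I_l$ be its set of columns, and choose $\theta \in K$ with
$|\theta| = \|\Delta\|$. For $i \in I_l$, let $\Delta_i$ be the determinant
obtained from $\Delta$ on replacing column $i$ by the corresponding entries of
$Mx_l$. Set
$$
\delta_l \eqdef \Delta/\theta, \qquad \beta_{l,i} \eqdef -\Delta_i/\theta .
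$$
By Cramer's rule $y_l$ is killed by the $w$ chosen rows of $M$, and therefore by
all the rows. As a linear form in $x_l$, each $\Delta_i$ has coefficients which
are zero or, up to sign, $w \times w$ minors of $M$. So
$\|\beta_{l,i}\| \leq 1$. This completes the construction.

Let $\GG$ consist of $\HH$ together with all partial forms obtained from $T$ or
from a member of $\HH$ on replacing some of the vectors $x_l$ by vectors $\ee_i$
with $i \in I_l$. This is a list of bounded length. By induction on $l$,
expanding with (\ref{proj}), the entries of the determinants $\Delta$ and
$\Delta_i$ lie in the algebra $K[\GG]$. Hence so do $\delta_l$ and
$\beta_{l,i}$. With $\delta = \delta_1\cdots\delta_e$ we obtain
$$
W \eqdef T(y_1,\dots,y_e) = \delta T + R_0, \qquad R_0 \in K[\GG].
$$
At integral points the $y_l$ form an integral zero of $\HH$, so $|W| \leq \sigma$
there. By Lemma \ref{interp}, $\|W\| \leq C\sigma$. Since $\|\delta\| = 1$, the
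same lemma gives a point $a \in (\OO^n)^e$ with $|\delta(a)| \geq 1/C$.

Now replace $x = (x_1,\dots,x_e)$ by $a+x$. This changes any multilinear form by
a constant plus at most $2^e$ partial forms. Enlarge $\GG$ to a list $\GG'$ by
including the partial forms which arise in this way from $T$ and from $\GG$. Then
$$
W(a+x) = \delta(a+x)T(x) + R_1(x), \qquad R_1 \in K[\GG'].
$$
Take the part of this identity which has degree $1$ in each of $x_1,\dots,x_e$.
It reads $W_1 = \delta(a)T + R_2$, where $\|W_1\| \leq \|W\|$. The generators of
$K[\GG']$ are homogeneous in each $x_l$, so $R_2 \in K[\GG']$. Take
$U = W_1/\delta(a)$ and $R = -R_2/\delta(a)$.
\end{proof}

\section{The Threshold of a System of Forms}

Throughout this section $\Phi = (f_1,\dots,f_r)$ is a tuple of forms over $K$ in
$n$ variables, in which $f_1$ has the largest degree $e \leq d$. For a form $f$ of
degree $e$, let $\tilde f(x_1,\dots,x_e)$ be the coefficient of
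$\lambda_1\cdots\lambda_e$ in $f(\sum\lambda_lx_l)$. It is a symmetric
multilinear form, and
\begin{equation}\label{polar}
\tilde f(x_1,\dots,x_e) = \sum_{S \subset \{1,\dots,e\}}(-1)^{e-\#S}
f\Bigl(\sum_{l \in S}x_l\Bigr), \qquad \tilde f(x,\dots,x) = e!\,f(x).
\end{equation}

A \emph{test system} is a list $h$ containing $r(t+1)^d$ forms of each degree
$1,\dots,e-1$, with $t$ as in Lemma \ref{waring}. If $\Psi = (g_1,\dots,g_r)$ is a
tuple of forms in $k$ variables with the same degrees as $\Phi$, and $h$ is a
test system in those variables, set
$$
\sigma(\Psi,h) \eqdef \max\{|g_1(v)| : v \in \OO^k,\
g_2(v) = \dots = g_r(v) = 0,\ h(v) = 0\}.
$$
Let $\Theta(\Psi)$ be the vector of coefficients of the squarefree monomials in
those $g_j$ which have degree $e$. The coordinates of $\Theta$ coming from $g_1$
will be called \emph{leading}.

We first show that $\Theta(\Psi)$ is within distance $\sigma(\Psi,h)$ of a
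hypersurface which depends on neither $\Psi$ nor $h$.

\begin{lemma}\label{hyp}
There are a bounded integer $k$ and a nonzero polynomial $Q$ over $K$ of bounded
degree with the following property. For all $\Psi$ and $h$ in $k$ variables there
is a vector $\eta$, supported on the leading coordinates and with entries of
absolute value at most $\sigma(\Psi,h)$, such that
$$
Q(\Theta(\Psi)+\eta) = 0.
$$
\end{lemma}

\begin{proof}
Let $r' = r + dr(t+1)^d$, which is at least the number of forms in $\Psi$ and $h$
together. Choose $b > B(d,r'(d+1)^d,\kappa D^3)$, and then choose $\ell$ so large that
\begin{equation}\label{count}
\binom{\ell}{e} > r'(b\ell)^{e-1}.
\end{equation}
Set $k = b\ell$, and divide the $k$ variables into $\ell$ blocks of size $b$.

We work at first in any valued field $L$, with any value group, which has a
Brauer tuple $c$. Let $\Psi$ and $h$ be defined over $L$, and let $z \in L$
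satisfy
\begin{equation}\label{small}
|g_1(v)| \leq |z| \ \text{ for all integral common zeros $v$ of }
g_2,\dots,g_r,h.
\end{equation}
Let $L_0$ be the subfield generated by $c$. We claim there is a vector $\eta$,
supported on the leading coordinates and with entries of absolute value at most
$|z|$, such that the entries of $\Theta(\Psi)+\eta$ are algebraically dependent
over $L_0$.

Let $L_1$ be the algebraic closure in $L$ of the field generated over $L_0$ by the
coefficients of $g_2,\dots,g_r,h$. (The coefficients of $g_1$ are not adjoined.)
Lemma \ref{brauer} applies to $L_1$. For each set $J$ of $e$ blocks we choose
nonzero vectors $v_{J,1},\dots,v_{J,e}$ over $L_1$, one supported on each block
of $J$, such that $g_2,\dots,g_r,h$ vanish identically on their span. They are
chosen one at a time. The condition on the $i$th vector $v$ is the vanishing of
the coefficients, with respect to the $\lambda$'s, of
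$$
(g_2,\dots,g_r,h)(\lambda_1v_{J,1}+\dots+\lambda_{i-1}v_{J,i-1}+v).
$$
The coefficients not involving $v$ vanish already, and the others are at most
$r'(d+1)^d$ forms in $b$ variables, so $v$ exists. Dividing by a largest
coordinate, we may assume each $v_{J,i}$ is integral and has a chosen coordinate
equal to $1$. Let $m_J$ be the product of the $e$ variables corresponding to
these chosen coordinates.

For a form $g$ of degree $e$, set
$\Lambda_J(g) \eqdef \tilde g(v_{J,1},\dots,v_{J,e})$. This is a linear functional
defined over $L_1$. It involves only the coefficients of monomials having one
variable from each block of $J$. Therefore $\Lambda_J(m_{J'})$ is $1$ for $J = J'$
and $0$ otherwise. By (\ref{polar}) and (\ref{small}),
$|\Lambda_J(g_1)| \leq |z|$. Let $\eta$ be the change in $\Theta$ caused by
replacing $g_1$ with
$$
g_1' \eqdef g_1 - \sum_J\Lambda_J(g_1)m_J .
$$
The squarefree coefficients of $g_1'$ satisfy the $\binom{\ell}{e}$ independent
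linear equations $\Lambda_J = 0$ over $L_1$.

Suppose $r_0$ of the $g_j$ have degree $e$, so $\Theta$ has $r_0\binom{k}{e}$
coordinates. There are at most $k^{e-1}$ monomials of degree $e$ which are not
squarefree, and at most $k^{e-1}$ monomials of any given smaller degree. Thus
$L_1$ has transcendence degree at most $(r_0-1)\binom{k}{e} + r'k^{e-1}$ over
$L_0$. The entries of $\Theta(\Psi)+\eta$ therefore lie in a field of
transcendence degree at most
$$
r_0\binom{k}{e} + r'k^{e-1} - \binom{\ell}{e}
$$
over $L_0$. By (\ref{count}) they are algebraically dependent, as claimed.

To make the dependence uniform we use the compactness theorem of first-order
logic. The hypotheses on $(L,c,\Psi,h,z)$ form a first-order theory, in the
language of valued fields with constants for $c$, $z$, and the coefficients of
$\Psi$ and $h$. For each $P \in \ZZ[Y,Z]$ there is a sentence which says that
$P(c,Z)$ is not the zero polynomial and that $P(c,\Theta(\Psi)+\eta) = 0$ for
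some $\eta$ of the above support and size. We have shown that every model
satisfies one of these sentences. So there is a finite list of polynomials $P$
such that every model satisfies the sentence for one of them. The list depends
only on $d$, $\kappa$, and the degrees of $f_1,\dots,f_r$. Fix a Brauer tuple $c$
in $K$ and let $Q$ be the product of those $P(c,Z)$ from the list which are
nonzero. The lemma follows by taking $|z| = \sigma(\Psi,h)$.
\end{proof}

With this value of $k$, we define the \emph{threshold} of $\Phi$ to be
\begin{equation}\label{rho}
\rho \eqdef \sup_A\ \inf_h\ \sigma(\Phi\circ A,h),
\end{equation}
where $A$ runs over the $n \times k$ matrices over $\OO$ and $h$ runs over the test
systems in $k$ variables. Each infimum lies in $|K| = \{0\} \cup q^{\ZZ}$ and is
at most $\|f_1\|$. So $\rho \in |K|$ and the supremum is attained.

The next two lemmas describe $f_1$ above and below the threshold. In the first,
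we pass from an equation satisfied by all restrictions of a tensor to one of its
derivatives. For exact equations this device is due to Draisma \cite{draisma} and
Bik, Draisma, and Eggermont \cite{bde}; see also \cite{bdlz}. Our equation holds
only approximately, and we must choose the derivative so that the error remains
of size $\rho$.

\begin{lemma}\label{above}
There is a bounded list $H$ of forms of degree less than $e$ such that one of the
following holds.

{\rm i)} Some $f_j$ of degree $e$ is a polynomial in $H$ and the $f_i$ with
$i \neq j$.

{\rm ii)} We have $\rho > 0$ and $f_1 = R(f_2,\dots,f_r,H) + w$, where $R$ is a
polynomial over $K$ and $w$ is a form of degree $e$ with $\|w\| \leq C\rho$.
\end{lemma}

\begin{proof}
Write $\Theta_A \eqdef \Theta(\Phi\circ A)$. For a polynomial $P$ in the
coordinates of $\Theta$, let $\mu(P)$ be the maximum of $|P(\Theta_A)|$ over all
$n \times k$ matrices $A$ over $\OO$. Expand the equation
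$Q(\Theta_A+\eta) = 0$ of Lemma \ref{hyp} in powers of $\eta$. Taking the infimum
over $h$ and then the supremum over $A$, we get
\begin{equation}\label{taylor}
\mu(Q) \leq \max_{\alpha \neq 0}\ \rho^{|\alpha|}\mu(\DD_\alpha Q),
\end{equation}
where $\alpha$ runs over multi-indices supported on the leading coordinates and
$|\alpha|$ is the sum of the entries of $\alpha$.

From this we extract a polynomial $P$ of bounded degree, a single coordinate $Z$,
an integer $m \geq 1$, and a number $\sigma$ such that
\begin{equation}\label{ratio}
\mu(P) \leq \sigma^m\mu(\DD_{m,Z}P), \qquad \mu(\DD_{m,Z}P) > 0,
\end{equation}
and such that either $\sigma = 0$, or $\sigma = \rho > 0$ and $Z$ is leading.

Suppose first that the right side of (\ref{taylor}) is positive, and let $\alpha$
attain the maximum. By (\ref{taylor}), $\alpha$ still attains the maximum when
the zero multi-index is admitted. Choose a coordinate $Z$ at which $\alpha$ has a
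nonzero entry $m$, let $\alpha'$ be $\alpha$ with this entry replaced by $0$, and
take $P = \DD_{\alpha'}Q$. Then (\ref{ratio}) holds with $\sigma = \rho$.

Suppose instead that the right side of (\ref{taylor}) is $0$, so $\mu(Q) = 0$. Let
$\alpha$ be the exponent of a monomial of highest degree in $Q$, now using all
the coordinates. Then $\DD_\alpha Q$ is a nonzero constant. Apply $\DD_\alpha$ to
$Q$ one variable at a time. At some step $\mu$ passes from zero to a positive
value, and this gives (\ref{ratio}) with $\sigma = 0$.

In either case, choose $A$ with $|(\DD_{m,Z}P)(\Theta_A)| = \mu(\DD_{m,Z}P)$, and
let $A_1,\dots,A_k$ be its columns. The coordinates of $\Theta_A$ are the values
of the $\tilde f_i$, for $f_i$ of degree $e$, on sets of $e$ columns with distinct
indices. After renumbering the columns, say $Z$ is the coordinate
$\tilde f_j(A_1,\dots,A_e)$. For $x = (x_1,\dots,x_e) \in (\OO^n)^e$, let $A(x)$ be
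obtained from $A$ by adding $x_l$ to $A_l$ for $1 \leq l \leq e$.

Expand the coordinates of $\Theta_{A(x)} - \Theta_A$ by multilinearity. The terms
which occur are a bounded number of partial forms in $x$, together with the full
forms $\tilde f_i(x)$, each occurring once. Let $\HH$ be the list of all these terms
except $\tilde f_j(x)$. If $x$ is an integral zero of $\HH$, then so is
$(\lambda x_1,x_2,\dots,x_e)$ for every $\lambda \in \OO$. The corresponding change
in $\Theta_A$ adds $\lambda\tilde f_j(x)$ to the coordinate $Z$ and leaves the other
coordinates alone. Evaluating $P$ gives a polynomial in $\lambda$ which is at
most $\mu(P)$ in absolute value on $\OO$. Its coefficient of $\lambda^m$ is
$$
\tilde f_j(x)^m(\DD_{m,Z}P)(\Theta_A).
$$
By Lemma \ref{interp} and (\ref{ratio}), $|\tilde f_j(x)| \leq C\sigma$.

Lemma \ref{multi} now applies to $T = \tilde f_j$. In its conclusion, set
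$x_1 = \dots = x_e$ and divide by $e!$, recalling that $1/|e!| \leq \kappa$. The
partial forms become a bounded list $H$ of forms of degree less than $e$. By
(\ref{polar}), $f_j$ differs from a polynomial in $H$ and the other $f_i$ by a form
of norm at most $C\sigma$. This is i) if $\sigma = 0$. Otherwise $j = 1$ and it is
ii).
\end{proof}

The second lemma uses Brauer's process for constructing orthogonal vectors.

\begin{lemma}\label{below}
Suppose $\rho > 0$. There is a set $I_1$ of bounded size with the following
property. For all $x \in \OO^n$, all nonzero $\gamma \in \OO$, and all $z \in K$
with $|z| \leq |D\gamma^e|\rho$, there is a $v \in \gamma\OO^{I_1}$ such that
$$
\Phi(x+v) = \Phi(x) + (z,0,\dots,0).
$$
\end{lemma}

\begin{proof}
Let $A$ attain the supremum in (\ref{rho}). The coefficients of $\Phi\circ A$ are a
bounded number of polynomials of degree at most $d$ in the entries of $A$. So by
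Lemma \ref{sparse} we may assume, without changing $\Phi\circ A$, that $A$ has a
bounded number of nonzero entries. Let $I_1$ be the set of its nonzero rows.

Given $x$, we choose $v_1,\dots,v_t \in A\OO^k$ in turn. Having chosen
$v_1,\dots,v_{j-1}$, expand each
$$
f_i(\lambda_0x + \lambda_1v_1 + \dots + \lambda_{j-1}v_{j-1} + Ay)
$$
as a polynomial in the $\lambda$'s. Consider the monomials in the $\lambda$'s of
degree strictly between $0$ and $\deg f_i$. Their coefficients are, in all, at
most $r(t+1)^d$ forms in $y$ of degree less than $e$. Adding zero forms, we
regard them as a test system $h$. Since $\sigma(\Phi\circ A,h) \geq \rho$, there is
a zero $y \in \OO^k$ of $h$ such that $v_j \eqdef Ay$ satisfies
$$
|f_1(v_j)| \geq \rho, \qquad f_2(v_j) = \dots = f_r(v_j) = 0.
$$
All cross terms have been made to vanish, so
$$
\Phi\Bigl(x + \gamma\sum_{j=1}^t\lambda_jv_j\Bigr) =
\Phi(x) + \Bigl(\gamma^e\sum_{j=1}^t f_1(v_j)\lambda_j^e,\,0,\dots,0\Bigr).
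$$
Apply Lemma \ref{waring} to $z/\gamma^e$.
\end{proof}

\section{The Normalization Principle}

Lemma \ref{above} determines $f_1$ to within $C\rho$, while Lemma \ref{below}
corrects only errors of size $|D\gamma^e|\rho$. The digits in between give rise
to polynomial congruences with a modulus of bounded index. So we first prove
(\ref{main}) for such congruences. The proof is a finite version of a standard
argument in topological dynamics, that a set meeting every set of finite sums is
syndetic (cf. Furstenberg \cite[Chap. 9]{furst}).

\begin{lemma}\label{finite}
Let $u$ be a tuple of at most $s$ polynomials of degree at most $d$ with
coefficients in $\OO$, and let $\ida$ be an ideal of $\OO$ of index at most $s$.
There is a set $I$ of bounded size such that $u \bmod \ida$ takes all of its values
on each coset $a + \OO^I$ in $\OO^n$.
\end{lemma}

\begin{proof}
The values of $u \bmod \ida$ lie in a group $\Gamma$ of order $M \leq s^s$. We
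claim there is a bounded $m$ such that, for all $x,a_1,\dots,a_m \in \OO^n$,
\begin{equation}\label{return}
u\Bigl(x+\sum_{i \in J}a_i\Bigr) \equiv u(x) \bmod \ida
\end{equation}
for some nonempty $J \subset \{1,\dots,m\}$. Indeed, expanding $u$ gives elements
$c_S \in \Gamma$, for $1 \leq \#S \leq d$, such that the difference of the two
sides of (\ref{return}) is $\sum_{S \subset J}c_S$ for every $J$. If $m$ is large
enough, Ramsey's theorem provides a set $J$ of size $MD$ on whose subsets $c_S$
depends only on $\#S$. Since $\binom{MD}{j}$ is divisible by $M$ for
$1 \leq j \leq d$, this $J$ satisfies (\ref{return}).

It is enough to find a set $I$ for each single value $y \in \Gamma$ of $u$, since
we can then take the union of these sets. By Lemma \ref{sparse}, $y$ is taken at a
point $x$ whose support $I_0$ has bounded size. Suppose $I_j$ has been defined and
some coset $a + \OO^{I_j}$ omits the value $y$. The coefficients of the
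polynomials $v \mapsto u(a+v)$, for $v \in \OO^{I_j}$, are polynomials in $a$ of
degree at most $d$. Applying Lemma \ref{sparse} to them, we find a point
$a_{j+1}$ such that $a_{j+1} + \OO^{I_j}$ omits $y$, and the size of the support of
$a_{j+1}$ is bounded in terms of $d$, $\kappa$, $s$, and $\#I_j$. Let $I_{j+1}$ be
the union of $I_j$ with this support.

If $J$ has largest element $j+1$, then $x + \sum_{i \in J}a_i$ lies in
$a_{j+1}+\OO^{I_j}$, so (\ref{return}) fails. Hence the process stops at some
$j < m$. Then $I_j$ has bounded size, and $y$ is taken on every coset of
$\OO^{I_j}$.
\end{proof}

\begin{theorem}[Normalization Principle]\label{norm}
For all positive integers $d$, $r$, and $\kappa$ there is an integer
$N = N(d,r,\kappa)$ with the following property. Let $K$ be a local field of
characteristic $0$ or greater than $d$, with
$[K^\times : K^{\times d!}] \leq \kappa$. For every $n$ and every polynomial map
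$F \colon \OO^n \rightarrow K^r$ of degree at most $d$, there is a set
$I \subset \{1,\dots,n\}$ of size at most $N$ such that
$$
F(a+\OO^I) = F(\OO^n) \quad \text{ for every } a \in \OO^n.
$$
\end{theorem}

\begin{proof}
We prove a statement which combines equations with congruences.

\smallskip
$(*)$ \emph{Let $\Phi$ be a tuple of $r \geq 0$ forms of degree at most $d$, and
let $u$, $\ida$, and $s$ be as in Lemma \ref{finite}. There is a set $I$ of bounded
size such that for all $a,x \in \OO^n$ some $x' \in a+\OO^I$ satisfies}
$$
\Phi(x') = \Phi(x), \qquad u(x') \equiv u(x) \bmod \ida.
$$

The theorem is the case where $u$ is empty and $\Phi$ consists of the homogeneous
parts of positive degree of the components of $F$.

The \emph{type} of $\Phi$ is $(r_d,\dots,r_1)$, where $r_i$ is the number of its
forms of degree $i$. Types are well-ordered lexicographically. We use induction on
the type, proving $(*)$ for all $s$ at once. When $\Phi$ is empty, $(*)$ is Lemma
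\ref{finite}.

Let $\Phi = (f_1,\dots,f_r)$ be nonempty, with $f_1$ of largest degree $e$, and
apply Lemma \ref{above}. Replacing one form of degree $e$ by the list $H$ lowers
the type. Since $H$ has bounded length, only finitely many types can arise in this
way from a given type. So the bounds supplied below by induction are again
bounded.

In case i), replace $f_j$ by $H$. The values of the new tuple determine those of
$\Phi$, and $(*)$ follows by induction.

In case ii), write $f_1 = R(f_2,\dots,f_r,H)+w$ and $\ida = \gamma\OO$. Choose
$\theta,\gamma' \in K$ with
$$
|\theta| = \max(\|w\|,\rho) \leq C\rho, \qquad
|\gamma'| = |D\gamma^e|\rho/|\theta|.
$$
Then $w/\theta$ has coefficients in $\OO$. The ideal $\ida' \eqdef \gamma'\OO$ is
contained in $\ida$ and has index at most $C\kappa s^e$. By induction, $(*)$ holds
for the forms $(f_2,\dots,f_r,H)$, the polynomials $(u,w/\theta)$, and the ideal
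$\ida'$, with a set $I'$ of bounded size. Let $I = I' \cup I_1$, where $I_1$ comes
from Lemma \ref{below}.

Given $a$ and $x$, let $x'' \in a+\OO^{I'}$ be the point provided by induction.
The forms $f_2,\dots,f_r,H$ have the same values at $x$ and $x''$. So
$z \eqdef f_1(x) - f_1(x'')$ equals $w(x) - w(x'')$, and
$$
|z| \leq |\theta\gamma'| = |D\gamma^e|\rho.
$$
By Lemma \ref{below} there is a $v \in \gamma\OO^{I_1}$ with
$\Phi(x''+v) = \Phi(x)$. The point $x' = x''+v$ lies in $a+\OO^I$, and
$u(x') \equiv u(x'') \equiv u(x) \bmod \ida$.
\end{proof}

\section{Examples}

We begin with two examples which indicate the limits of Theorem \ref{norm}.

\medskip
\noindent
{\bf Example.}
If $F$ is a form whose only zero is the origin, then $I$ must contain every
variable. So $N$ is at least the largest number of variables of such a form. For
$K = \Qp$ this is not bounded by any power of $d$, by a theorem of Arkhipov and
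Karatsuba \cite{ak}.

\medskip
\noindent
{\bf Example.}
There is no analogue over $\RR$, even with $a = 0$. Let $w_1,\dots,w_n \in \RR^2$
be the vertices of a convex polygon with the origin in its interior. The
quadratic map $x \mapsto \sum x_i^2w_i$ sends the Euclidean unit ball onto the
polygon, and the vertex $w_i$ cannot be reached with $x_i = 0$.

\medskip
We turn to applications. The first concerns points of $K^n$.

\begin{corollary}\label{field}
In the setting of Theorem \ref{norm}, there is a set $I$ of size at most $N$ such
that $F(a+K^I) = F(K^n)$ for every $a \in K^n$.
\end{corollary}

\begin{proof}
Apply the theorem to $x \mapsto F(\pi^{-j}x)$ for $j = 1,2,\dots$. Some set $I$
occurs for infinitely many $j$, and it has the required property.
\end{proof}

Thus a nonempty solution set in $K^n$ projects \emph{onto} a coordinate space of
dimension at least $n-N$. For our fields this strengthens the bound in
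\cite{bds} on the codimension of its Zariski closure.

Because $N$ can be chosen independently of $p$, we obtain a statement about all
moduli at once. The bound in Lemma \ref{finite}, by contrast, grows with the
modulus.

\begin{corollary}\label{modm}
For all $d$ and $r$ there is an $N$ with the following property. For all $m$ and
$n$ and every polynomial map $F \colon (\ZZ/m\ZZ)^n \rightarrow (\ZZ/m\ZZ)^r$ of
degree at most $d$, there is a subgroup $M$ of $(\ZZ/m\ZZ)^n$, generated by at
most $N$ elements, such that $F$ takes all of its values on every coset of $M$.
\end{corollary}

\begin{proof}
Take $N = N(d,r,D^3)$ and lift the coefficients of $F$ to $\ZZ$. For each prime
power $p^k$ exactly dividing $m$, Theorem \ref{norm} over $\Zp$ gives a set $I_p$.
Let $M$ correspond to $\prod_p(\ZZ/p^k\ZZ)^{I_p}$ under the Chinese remainder
theorem.
\end{proof}

A form $f$ is said to \emph{represent} a form $g$ over $\OO$ if $g = f\circ A$ for
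some matrix $A$ over $\OO$.

\begin{corollary}\label{rep}
Let $m \geq 1$. In any form $f$ of degree $d$ over $K$, all but $N'$ of the
variables can be set equal to $0$ without changing the set of forms in $m$
variables which $f$ represents over $\OO$. Here $N'$ depends only on $d$, $m$, and
$\kappa$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{norm}, with $a = 0$, to the map sending an $n \times m$ matrix
$A$ to the coefficients of $f\circ A$. Keep the variables corresponding to those
rows which meet the resulting set of matrix entries.
\end{proof}

Now let $K$ be a finite extension of $\Qp$. A subset of $K^r$ is
\emph{semialgebraic} if it is a finite Boolean combination of sets defined by
conditions ``$P(y) = 0$'' or ``$P(y)$ is a $j$th power,'' where $P$ is a
polynomial. Every set definable by a first-order formula in the valued field $K$
is semialgebraic. This is due to Macintyre \cite{mac} for $\Qp$ and to Prestel and
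Roquette \cite{pr} in general. In particular $F(\OO^n)$ is semialgebraic, but the
description of it obtained by eliminating quantifiers grows with $n$.

\begin{corollary}\label{family}
Let $K$ be a finite extension of $\Qp$. For all $d$ and $r$ there are an integer
$s$ and a semialgebraic set $\Sigma \subset K^s \times K^r$ such that, for every
$n$, the image of every polynomial map $\OO^n \rightarrow K^r$ of degree at most
$d$ is a fiber of $\Sigma$ over a point of $K^s$.
\end{corollary}

\begin{proof}
Let $K^s$ be the space of polynomial maps $G \colon K^N \rightarrow K^r$ of degree
at most $d$, and let $\Sigma = \{(G,y) : y \in G(\OO^N)\}$.
\end{proof}

So the number and the degrees of the polynomials needed to describe $F(\OO^n)$
are bounded independently of $n$. This has an algorithmic counterpart.

\begin{corollary}\label{alg}
Fix $p$, $d$, and $r$. Given two $r$-tuples $F$ and $G$ of polynomials of degree
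at most $d$ in $n$ variables over $\ZZ$, one can decide whether
$F(\Zp^n) \subset G(\Zp^n)$ in deterministic time polynomial in $n$ and the
lengths of the coefficients.
\end{corollary}

\begin{proof}
We may assume $n \geq N$. By Theorem \ref{norm}, the inclusion holds if and only
if for every set $I$ of size $N$ there is a set $J$ of size $N$ with
$F(\Zp^I) \subset G(\Zp^J)$. There are at most $n^{2N}$ pairs $(I,J)$. For each
pair, the inclusion is one fixed first-order condition, without parameters, on
the coefficients of the two restricted maps. By Macintyre's theorem it is
equivalent to a fixed semialgebraic condition whose polynomials have integer
coefficients. For fixed $j$, whether a nonzero integer is a $j$th power in $\Qp$
can be read from its valuation and a fixed number of its leading $p$-adic digits.
\end{proof}

This includes deciding whether a system of $r$ equations of degree at most $d$ has
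a solution over $\Zp$, and whether $G$ maps onto $\Zp^r$.

\section{The Infinite-Dimensional Ball}\label{tatesec}

The Tate algebra $T_\infty(K) = K\langle X_0,X_1,\dots\rangle$ of
\cite[\S 6]{conrad} is the completion of $K[X_0,X_1,\dots]$ for the norm
$\|\cdot\|$. Let $\OO^\infty$ be the set of all sequences in $\OO$, with the product
topology. It is compact and metrizable. An element of $T_\infty(K)$ defines a
continuous function on $\OO^\infty$, being a uniform limit of polynomials. We say
it has degree at most $d$ if all of its monomials do. It may still involve
infinitely many variables.

\begin{theorem}\label{inf}
Let $K$ and $N$ be as in Theorem \ref{norm}, and let $F$ be an $r$-tuple of
elements of $T_\infty(K)$ of degree at most $d$. There is a set $I$ of at most $N$
indices such that
$$
F(a+\OO^I) = F(\OO^\infty) \quad \text{ for every } a \in \OO^\infty.
$$
In particular, if $K$ has characteristic $0$, then $F(\OO^\infty)$ is
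semialgebraic and belongs to the family in Corollary \ref{family}.
\end{theorem}

\begin{proof}
View $\OO^n$ as the sequences supported on the first $n$ coordinates, and write
$x^{(n)}$ for the truncation of $x$. Theorem \ref{norm} gives a set $I_n$ for the
restriction of $F$ to $\OO^n$. Pass to a subsequence along which the characteristic
functions of the $I_n$ converge pointwise. The limit is the characteristic
function of a set $I$ of size at most $N$.

Given $a,x \in \OO^\infty$, choose $y_n \in a^{(n)}+\OO^{I_n}$ with
$F(y_n) = F(x^{(n)})$, for $n$ in this subsequence. Let $y$ be a limit point of the
$y_n$. An index outside $I$ is outside $I_n$ for all large $n$, so
$y \in a+\OO^I$. By continuity $F(y) = F(x)$.
\end{proof}

The bound on the degree cannot be removed, and digit expansions show how far the
theorem is from being true without it.

\medskip
\noindent
{\bf Example.}
Let $\nu(X,Y) = X^2 - \pi Y^2$, whose only zero in $K^2$ is the origin. Let
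$g_0,g_1,\dots$ be any elements of $T_\infty(K)$ of norm at most $1$. By the
contraction mapping theorem, the equations
$$
f_j = \nu(g_j,f_{j+1}) \qquad (j \geq 0)
$$
have a unique solution with all $\|f_j\| \leq 1$. If $f_0(x) = 0$ for some
$x \in \OO^\infty$, then every $g_j(x)$ is $0$. Conversely, if every $g_j(x)$ is
$0$, then $|f_j(x)| \leq |\pi||f_{j+1}(x)|$ for all $j$, so $f_0(x) = 0$. Thus one
equation has the same $K$-points as infinitely many. Taking $g_j = X_j$ gives a
function whose only zero is the origin, and for it no variable can be left out
of $I$.

Take instead $g_j = X_j^q - X_j$. The zeros of $f_0$ are then the sequences of
Teichm\"uller digits of the elements of $\OO$. Let
$\varphi \colon \OO \rightarrow \OO$ be any continuous function. By Conrad's
description of the continuous functions as a quotient of $T_\infty(K)$
\cite[\S 6]{conrad}, there is a $G \in T_\infty(K)$ with
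$\varphi(\sum\omega_j\pi^j) = G(\omega_0,\omega_1,\dots)$ for all such sequences of
digits. The image of
$$
\Bigl(\,\sum_{j \geq 0}\pi^jX_j,\ G,\ f_0\Bigr) \colon \OO^\infty \rightarrow K^3
$$
meets the plane $K^2 \times \{0\}$ exactly in the graph of $\varphi$.

\end{document}
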